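\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\dd}{\mathop{}\!{d}}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

\title[A short proof of strong diamagnetism in the disk]
{A short proof of strong diamagnetism\\ and of the de Gennes bound in the disk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\lambda(b)$ be the ground-state energy of the Neumann Laplacian in the unit
disk with constant magnetic field $b$. L\'ena and Sundqvist recently showed that
$\lambda$ increases strictly on $(0,+\infty)$. We give a short, self-contained
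proof of their theorem. It rests on a pair of trial states, obtained by applying
the generators of magnetic translations to a ground state, and on two
integrations by parts. It needs no special functions and no information about
the crossings of the angular-momentum branches.

The same trial states locate these crossings. Comparing the solution of a Riccati
equation with a parabola then recovers the other two main results of L\'ena and
Sundqvist: the normalized crossing energies increase, and
$\lambda(b)<\Theta_0b$ for all $b>0$.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{The magnetic Neumann Laplacian in the disk}

Let $\D\subset\R^2$ be the open unit disk and let
$\A(x_1,x_2)=\frac12(-x_2,x_1)$. For $b\geq0$ we study
\begin{equation}\label{eq:rayleigh}
 \lambda(b)=\min_{0\neq u\in H^1(\D)}\frac{q_b[u]}{\norm u^2},
 \qquad
 q_b[u]=\int_\D\abs{(-i\nabla+b\A)u}^2\dd\mathbf x .
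\end{equation}
This is the first eigenvalue of the Neumann realization $H_b$ of
$(-i\nabla+b\A)^2$. The field $\A$ is tangent to the unit circle, so the boundary
condition reads $\partial_ru=0$. It is classical that
\begin{equation}\label{eq:limit}
 \lim_{b\to+\infty}\frac{\lambda(b)}b=\Theta_0 ;
\end{equation}
see~\cite[Proposition~8.3.1]{FHbook}. Here $\Theta_0$ is the de Gennes constant,
the infimum over $\xi\in\R$ of the first Neumann eigenvalue of
$-d^2/dt^2+(t-\xi)^2$ on the half-line $t>0$.

One speaks of \emph{strong diamagnetism} when the ground-state energy increases
with $b$. For large $b$ this property is due to Fournais and Helffer~\cite{FH},
who treated general smooth planar domains. Building on work of
Saint-James~\cite{SJ}, Helffer and L\'ena~\cite{HL} conjectured that in the disk
it holds for all $b>0$, and made two further conjectures about the quotient
$\lambda(b)/b$. L\'ena and Sundqvist proved one of the latter with computer
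assistance in~\cite{LS1}, and then all three analytically in~\cite{LS}. The
purpose of this note is to give simpler proofs of these three theorems.

\subsection{Angular-momentum branches}\label{subsec:branches}

Fix $b>0$ and write $s=b/2$. For $n\in\Z$, let $\lambda_n(b)$ be the first
eigenvalue of $H_b$ restricted to functions of the form
\begin{equation}\label{eq:u}
 u=f(r)\frac{e^{-in\theta}}{\sqrt{2\pi}} .
\end{equation}
By Sturm--Liouville theory, the corresponding profile $f=f_{n,b}$ can be taken
positive on $(0,1]$, with
\begin{equation}\label{eq:ode}
 (rf')'=r\Bigl[\Bigl(\frac nr-sr\Bigr)^2-\lambda_n(b)\Bigr]f,
 \qquad f'(1)=0,
 \qquad \int_0^1f^2r\dd r=1 .
\end{equation}
The eigenfunction $u$ is smooth on $\overline\D$ by elliptic regularity. In
particular $f$ is smooth on $[0,1]$ and $nf(0)=0$.

Fourier decomposition gives $\lambda(b)=\min_n\lambda_n(b)$. We say that $n$ is
\emph{active} at $b$ if it attains this minimum. An active $n$ is nonnegative,
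because $\lambda_{-n}(b)=\lambda_n(b)+2nb$.

Helffer and L\'ena~\cite[Theorem~1.2]{HL} found a sequence
$0=\beta_{-1}<\beta_0<\beta_1<\cdots$, tending to $+\infty$, such that, for $b>0$
and $n\geq0$,
\begin{equation}\label{eq:active}
 n\text{ is active at }b
 \quad\Longleftrightarrow\quad
 \beta_{n-1}\leq b\leq\beta_n .
\end{equation}
Thus the branches $\lambda_n$ and $\lambda_{n+1}$ cross at $\beta_n$. We
quote~\eqref{eq:active} here only in order to state Theorem~\ref{thm:crossings};
it is proved again in Lemma~\ref{lem:crossings}.

\subsection{Main results}

The following are Theorems~1.2, 1.3 and~1.4 of~\cite{LS}. The first is our main
concern.

\begin{theorem}\label{thm:main}
The function $\lambda$ is strictly increasing on $(0,+\infty)$.
\end{theorem}

\begin{theorem}\label{thm:crossings}
The numbers $\eta_n^*=\lambda(\beta_n)/\beta_n$ satisfy
$\eta_0^*<\eta_1^*<\eta_2^*<\cdots$.
\end{theorem}

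\begin{theorem}\label{thm:de-gennes}
The inequality $\lambda(b)<\Theta_0b$ holds for all $b>0$.
\end{theorem}

Beyond the standard facts around~\eqref{eq:ode}, the only result used without
proof is~\eqref{eq:limit}, and it enters only in the last line of the proof of
Theorem~\ref{thm:de-gennes}. We do not revisit the explicit two-term upper bound
of~\cite[Theorem~1.5]{LS}.

\subsection{Strategy and organization}

Let $n$ be active at $b$, and put $d=b/2-n$ and $f=f_{n,b}$. We keep the
reduction made in~\cite[Sections~3.1 and~3.5]{LS}: by a formula of
Dauge--Helffer type~\cite{DH}, the slope of $\lambda_n$ at $b$ is positive as
soon as
\begin{equation}\label{eq:two-bounds}
 d>0,\qquad \lambda(b)\leq d(d+1),\qquad f(1)^2<2(d+1).
\end{equation}
In~\cite{LS} the first two inequalities are deduced from the analysis of the
crossings in~\cite{HL}. The third is the hard part. It is obtained there from the
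Euler integral for Kummer's function, Jensen's inequality, the location of the
zeros of an orthogonal polynomial, and a $3\times3$ Hankel determinant.

What is new here is the proof of~\eqref{eq:two-bounds}. The first two
inequalities follow by inserting two trial states in~\eqref{eq:rayleigh}. The
third then follows from the trace estimate
\[
 f(1)^2\leq2\sqrt{\lambda(b)+1},
\]
which is an application of the Cauchy--Schwarz inequality. The gain comes from
bounding $f(1)$ in terms of the energy, whereas~\cite[Lemma~3.2]{LS} bounds it in
terms of $n$. We therefore never have to compare $d$ with $n$.

The trial states are introduced in Section~\ref{sec:trial}, and
Theorem~\ref{thm:main} is proved in Section~\ref{sec:monotonicity}.
Section~\ref{sec:crossings}, which does not depend on
Section~\ref{sec:monotonicity}, contains the proofs of
Theorems~\ref{thm:crossings} and~\ref{thm:de-gennes}. There we borrow
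from~\cite[Section~4]{LS} the idea of following a Riccati equation, at a fixed
normalized energy, between two fields given by the Saint-James relation. An
explicit barrier replaces the estimates used in that paper.

\section{Trial states from magnetic translations}\label{sec:trial}

\subsection{A priori bounds}

Suppose that $v=g(r)e^{-ik\theta}/\sqrt{2\pi}$, with $g$ real, is smooth on
$\overline\D$ and solves $(-i\nabla+b\A)^2v=\mu v$ in $\D$. No boundary condition
is imposed. Green's formula gives
\begin{equation}\label{eq:green}
 q_b[v]-\mu\norm v^2=g(1)g'(1).
\end{equation}

\begin{lemma}\label{lem:apriori}
The functions $\sqrt\lambda$ and $\sqrt{\lambda_n}$ are Lipschitz continuous with
constant $1/2$. Moreover $\lambda(0)=0$, and $0<\lambda(b)<b$ for $b>0$.
\end{lemma}

\begin{proof}
Since $\abs\A\leq1/2$, we have
$q_{b'}[u]^{1/2}\leq q_b[u]^{1/2}+\frac12\abs{b-b'}\norm u$, and the first claim
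follows by minimizing. Constant functions give $\lambda(0)=0$. Let $b>0$. If a
function~\eqref{eq:u} has zero energy, then $(n/r-sr)f=0$, so $f=0$. Hence
$\lambda(b)>0$. Finally, the usual Gaussian trial state $g=e^{-br^2/4}$
satisfies~\eqref{eq:green} with $k=0$, $\mu=b$ and $g(1)g'(1)<0$.
\end{proof}

\subsection{The energy of an active branch}

\begin{lemma}\label{lem:window}
Let $n$ be active at $b>0$, and let $d=b/2-n$. Then $d>0$ and
\begin{equation}\label{eq:window}
 d(d-1)\leq\lambda(b)\leq d(d+1).
\end{equation}
\end{lemma}

\begin{proof}
Write $\lambda=\lambda(b)$ and $f=f_{n,b}$, and let $u$ be as in~\eqref{eq:u}.
The generators of magnetic translations, $K_j=-i\partial_j-bA_j$, satisfy
\[
 [K_j,-i\partial_k+bA_k]=-ib(\partial_jA_k+\partial_kA_j)=0
 \qquad(j,k=1,2).
\]
Hence the two functions $v_\pm=i(K_1\pm iK_2)u$, which are smooth on
$\overline\D$, solve $(-i\nabla+b\A)^2v_\pm=\lambda v_\pm$ in $\D$. In polar
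coordinates
$i(K_1\pm iK_2)=e^{\pm i\theta}(\partial_r\pm ir^{-1}\partial_\theta\pm sr)$, so
\[
 v_\pm=g_\pm(r)\frac{e^{-i(n\mp1)\theta}}{\sqrt{2\pi}},
 \qquad
 g_\pm=f'\pm\Bigl(\frac nr+sr\Bigr)f .
\]
By~\eqref{eq:ode}, $f'(1)=0$ and $f''(1)=(d^2-\lambda)f(1)$. Therefore
\[
 g_\pm(1)=\pm(n+s)f(1),
 \qquad
 g_\pm'(1)=(d^2-\lambda\pm d)f(1).
\]
Now~\eqref{eq:rayleigh} and~\eqref{eq:green} give
\[
 0\leq q_b[v_\pm]-\lambda\norm{v_\pm}^2
 =(n+s)f(1)^2\bigl(d\pm(d^2-\lambda)\bigr).
\]
As $(n+s)f(1)^2>0$, we get $\abs{\lambda-d^2}\leq d$, which is~\eqref{eq:window}.
In particular $d\geq0$, and $d=0$ is excluded because $\lambda>0$.
\end{proof}

The map $f\mapsto g_-$ and the value of $g_-'(1)$ appear
in~\cite[Lemma~2.4]{LS}, where they are combined with Kummer functions to
characterize the crossings. Using $v_\pm$ as trial states is what yields
inequalities at every field strength.

\section{Strict monotonicity in the field strength}\label{sec:monotonicity}

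In the three lemmas of this section, $n$ is active at $b>0$, and we write
$\lambda=\lambda(b)$, $f=f_{n,b}$ and $d=s-n$. With $u$ as in~\eqref{eq:u},
expanding the square in the potential gives
\begin{equation}\label{eq:expansion}
 q_{b-\varepsilon}[u]
 =\lambda-\varepsilon J+\frac{\varepsilon^2}4\int_0^1r^2f^2r\dd r,
 \qquad
 J=\int_0^1(sr^2-n)f^2r\dd r .
\end{equation}
Our aim is to show that $J>0$.

\subsection{The derivative identity}

The next formula is~\cite[Lemma~3.1]{LS}; see also~\cite[Proposition~3.3]{HL}
and~\cite{DH}. We include its proof.

\begin{lemma}\label{lem:identity}
One has $bJ=\lambda-\frac12(\lambda-d^2)f(1)^2$.
\end{lemma}

\begin{proof}
Put $E=(rf')^2+\bigl(\lambda r^2-(sr^2-n)^2\bigr)f^2$. By~\eqref{eq:ode}, the
terms of $E'$ that contain $f'$ cancel, which leaves
$E'=\bigl(2\lambda-2b(sr^2-n)\bigr)f^2r$. Integrate over $(0,1)$, using $E(0)=0$
and $E(1)=(\lambda-d^2)f(1)^2$.
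\end{proof}

\subsection{A boundary trace estimate}

\begin{lemma}\label{lem:trace}
One has $f(1)^2\leq2\sqrt{\lambda+1}$.
\end{lemma}

\begin{proof}
Multiply~\eqref{eq:ode} by $r^2f$ and integrate by parts, as in the IMS
localization formula:
\[
 \int_0^1f'\,(r^2f)'\,r\dd r
 =\int_0^1\bigl(\lambda r^2-(sr^2-n)^2\bigr)f^2r\dd r\leq\lambda .
\]
Since $\bigl((rf)'\bigr)^2=f'\,(r^2f)'+f^2$, it follows that
$\int_0^1\bigl((rf)'\bigr)^2r\dd r\leq\lambda+1$. By the Cauchy--Schwarz
inequality,
\[
 f(1)^2=\int_0^1\bigl((rf)^2\bigr)'\dd r
 =2\int_0^1f\,(rf)'\,r\dd r\leq2\sqrt{\lambda+1}. \qedhere
\]
\end{proof}

\subsection{Positivity of the slope}

\begin{lemma}\label{lem:slope}
One has $J>0$.
\end{lemma}

\begin{proof}
If $\lambda\leq d^2$, then $bJ\geq\lambda>0$ by Lemma~\ref{lem:identity}. Suppose
that $\lambda>d^2$. Lemma~\ref{lem:window} gives
$\lambda+1\leq d^2+d+1<(d+1)^2$, so $f(1)^2<2(d+1)$ by Lemma~\ref{lem:trace}.
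Using Lemma~\ref{lem:identity}, and Lemma~\ref{lem:window} once more, we obtain
\[
 bJ>\lambda-(\lambda-d^2)(d+1)=d\bigl(d(d+1)-\lambda\bigr)\geq0 . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For each $b>0$, \eqref{eq:expansion} and Lemma~\ref{lem:slope} show that
$\lambda(b-\varepsilon)\leq q_{b-\varepsilon}[u]<\lambda(b)$ for all small
$\varepsilon>0$. Let $0<b_1<b_2$. The continuous function $\lambda$ has a minimum
on $[b_1,b_2]$, and we have just seen that no point of $(b_1,b_2]$ attains it.
Hence $\lambda(b_1)<\lambda(b_2)$.
\end{proof}

\section{The normalized crossing energies}\label{sec:crossings}

We first recover~\eqref{eq:active} from Lemma~\ref{lem:window}. We then show that
on each interval between consecutive crossings, $\lambda(b)/b$ is largest at the
right endpoint. Both remaining theorems follow from this.

\subsection{Location of the crossings}

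Define
\[
 m(b)=\frac b2-\sqrt{\lambda(b)+\frac14},\qquad b\geq0 .
\]

\begin{lemma}\label{lem:crossings}
The function $m$ is an increasing bijection from $[0,+\infty)$ onto
$[-\frac12,+\infty)$, and~\eqref{eq:active} holds with
$\beta_n=m^{-1}(n+\frac12)$. Moreover,
\begin{equation}\label{eq:saint-james}
 \lambda(\beta_n)=\Bigl(\frac{\beta_n}2-n\Bigr)\Bigl(\frac{\beta_n}2-n-1\Bigr)
 \qquad(n\geq0).
\end{equation}
\end{lemma}

\begin{proof}
The map $t\mapsto\sqrt{t^2+1/4}$ strictly decreases distances, and $\sqrt\lambda$
is $\frac12$-Lipschitz. So $m$ is continuous and strictly increasing. Also
$m(0)=-\frac12$, and $m(b)\to+\infty$ because $\lambda(b)<b$.

If $n$ is active at $b$, then~\eqref{eq:window} gives
$d-\frac12\leq\sqrt{\lambda(b)+1/4}\leq d+\frac12$. This says that
$\abs{m(b)-n}\leq\frac12$, that is, $\beta_{n-1}\leq b\leq\beta_n$. Consequently
no integer other than $n$ can be active on $(\beta_{n-1},\beta_n)$. Thus
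$\lambda=\lambda_n$ on this interval, and by continuity at its positive
endpoints. Finally, \eqref{eq:saint-james} follows from $m(\beta_n)=n+\frac12$ by
squaring.
\end{proof}

Equation~\eqref{eq:saint-james} is the relation of Saint-James~\cite{SJ}; see
also~\cite[Theorem~1.1]{HL}.

\subsection{A parabolic barrier}

Fix $n\geq0$ and put
\[
 \eta=\eta_n^*\in(0,1),\qquad z_1=\frac{\beta_n}2,\qquad f=f_{n,\beta_n},
 \qquad h(z)=(z-n)^2-2\eta z .
\]
Define $Y$ on $(0,z_1]$ by $Y(z_1r^2)=rf'(r)/f(r)$. Then~\eqref{eq:ode} becomes
\begin{equation}\label{eq:riccati}
 2zY'+Y^2=h,\qquad Y(z_1)=0 .
\end{equation}
For $z=z_1R^2$ with $0<R<1$, the dilated profile $g(r)=f(Rr)$
satisfies~\eqref{eq:green} with $k=n$, $b=2z$ and $\mu=2\eta z$. Since
$g(1)g'(1)=Y(z)f(R)^2$, we find that
\begin{equation}\label{eq:sign}
 Y(z)<0\quad\Longrightarrow\quad\lambda(2z)<2\eta z .
\end{equation}

Assume now that $n\geq1$. By~\eqref{eq:saint-james} and Lemma~\ref{lem:window},
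$h(z_1)=z_1-n>0$. The convex quadratic $h(z)+z-n$ is thus positive at $z_1$, and
it equals $-2\eta n<0$ at $n$. It has a single zero $z_0$ in $(n,z_1)$, and
\begin{equation}\label{eq:left}
 h(z)+z-n<0\qquad(n\leq z<z_0).
\end{equation}

\begin{lemma}\label{lem:barrier}
If $n\geq1$, then $Y<0$ on $[z_0,z_1)$.
\end{lemma}

\begin{proof}
Let $d_j=z_j-n>0$ for $j=0,1$. The relations $h(z_0)=-d_0$ and $h(z_1)=d_1$ give
\[
 d_0(d_0+1)=2\eta(n+d_0)\geq2\eta(1+d_0),
 \qquad
 d_1(d_1-1)=2\eta(n+d_1)>2\eta d_1 .
\]
Hence $d_0\geq2\eta$ and $d_1>2\eta+1$. Set
\[
 p=\frac{d_0+d_1}2>2\eta+\frac12,
 \qquad \rho=\frac{d_1-d_0}2,
 \qquad t=z-n-p,
\]
so that $[z_0,z_1]$ corresponds to $\abs t\leq\rho$. As a function of $t$, $h$ is
a monic quadratic taking the values $\rho\pm p$ at $t=\pm\rho$. Therefore
\[
 h=t^2+\frac p\rho t+\rho-\rho^2 .
\]
By the definition of $h$, the coefficient of $t$ also equals $2p-2\eta$. Hence
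\[
 \frac1\rho-1=1-\frac{2\eta}p>\frac1{4\eta+1}>\frac15 .
\]

We compare $Y$ with the parabola
\[
 y=-\frac\kappa{4\rho}(\rho^2-t^2),\qquad\kappa=\frac p{n+p}\in(0,1).
\]
For $\abs t<\rho$ we have $2zy'=(pt+\kappa t^2)/\rho\leq(pt+t^2)/\rho$ and
$y^2\leq(\rho^2-t^2)/16$. It follows that
\[
 h-2zy'-y^2\geq\Bigl(\frac1\rho-1-\frac1{16}\Bigr)(\rho^2-t^2)>0 .
\]
By~\eqref{eq:riccati}, the difference $w=Y-y$ then satisfies $2zw'+(Y+y)w>0$ on
$(z_0,z_1)$. After multiplication by a positive integrating factor, $w$ is thus
strictly increasing on $[z_0,z_1]$. Since $w(z_1)=0$, we conclude that
$Y<y\leq0$ on $[z_0,z_1)$.
\end{proof}

\subsection{Increase of the crossing energies and the de Gennes bound}

\begin{lemma}\label{lem:record}
If $n\geq0$, $b>0$ and $\beta_{n-1}\leq b<\beta_n$, then
$\lambda(b)<\eta_n^*b$.
\end{lemma}

\begin{proof}
We keep the notation above and put $z=b/2<z_1$.

Let $n=0$. The function $rf'$ vanishes at $0$ and at $1$, and by~\eqref{eq:ode}
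its derivative has the sign of the increasing function
$z_1^2r^2-\lambda(\beta_0)$. So $rf'$ first decreases and then increases, and it
is negative on $(0,1)$. Thus $Y(z)<0$, and~\eqref{eq:sign} applies.

Let $n\geq1$. If $z\geq z_0$, the claim follows from Lemma~\ref{lem:barrier}
and~\eqref{eq:sign}. Suppose that $z<z_0$. Since $n$ is active at $b$,
Lemma~\ref{lem:window} gives $z>n$ and, together with~\eqref{eq:left},
\[
 \lambda(b)\leq(z-n)(z-n+1)=\eta b+h(z)+z-n<\eta b . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crossings}]
For $n\geq1$, Lemma~\ref{lem:record} with $b=\beta_{n-1}$ gives
$\eta_{n-1}^*<\eta_n^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:de-gennes}]
Each $b>0$ lies in some interval $[\beta_{n-1},\beta_n)$. By
Lemma~\ref{lem:record}, Theorem~\ref{thm:crossings} and~\eqref{eq:limit},
\[
 \frac{\lambda(b)}b<\eta_n^*<\lim_{k\to\infty}\eta_k^*=\Theta_0 . \qedhere
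\]
\end{proof}

This last passage to the limit is the one used in~\cite{HL} and~\cite{LS}.

\begin{thebibliography}{9}

\bibitem{DH}
M.~Dauge and B.~Helffer,
\emph{Eigenvalues variation. I. Neumann problem for Sturm--Liouville operators},
J. Differential Equations \textbf{104} (1993), 243--262.

\bibitem{FH}
S.~Fournais and B.~Helffer,
\emph{Strong diamagnetism for general domains and application},
Ann. Inst. Fourier (Grenoble) \textbf{57} (2007), no.~7, 2389--2400.

\bibitem{FHbook}
S.~Fournais and B.~Helffer,
\emph{Spectral methods in surface superconductivity},
Progress in Nonlinear Differential Equations and their Applications, vol.~77,
Birkh\"auser, Boston, MA, 2010.

\bibitem{HL}
B.~Helffer and C.~L\'ena,
\emph{Eigenvalues of the Neumann magnetic Laplacian in the unit disk},
J. Math. Phys. \textbf{66} (2025), no.~8, Paper No.~081513.

\bibitem{LS1}
C.~L\'ena and M.~Sundqvist,
\emph{A magnetic eigenvalue bound in the disk},
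preprint, 2026, arXiv:2605.24188.

\bibitem{LS}
C.~L\'ena and M.~Sundqvist,
\emph{Monotonicity and the de Gennes bound for the magnetic Neumann Laplacian in
the disk}, preprint, 2026, arXiv:2609.08774.

\bibitem{SJ}
D.~Saint-James,
\emph{\'Etude du champ critique $H_{c_3}$ dans une g\'eom\'etrie cylindrique},
Physics Letters \textbf{15} (1965), no.~1, 13--15.

\end{thebibliography}

\end{document}
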